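# Nash Equilibria of the Quantum Prisoners' Dilemma in Noninertial Frames with Unrestricted Strategies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quantum Prisoners' Dilemma between an inertial and a uniformly accelerated player, without the usual restriction to a two-parameter family of moves. For every nonzero entanglement and acceleration we find all pure Nash equilibria in SU(2). They exist exactly up to an explicit critical acceleration, and they include a family that occurs only at large acceleration. At maximal entanglement we allow arbitrary quantum channels as strategies and prove that every equilibrium pays the two players equally. The equilibrium payoffs are exactly $(9+m)/4$ with $m\in\{0,\frac12\cos^2r,\frac12,\cos^2r,\cos r,1\}$, where $r$ is the acceleration parameter. We also show that the best payoff a quantum player can guarantee against a classical one is $(9+3\cos r)/4$, so the quantum advantage survives infinite acceleration. This reverses a conclusion of Khan and Khan, and we explain the inconsistency they left open.

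## 1. Introduction

Games with quantum moves were introduced by Meyer [1] and by Eisert, Wilkens and Lewenstein [2]. The latter found a cooperative equilibrium of the Prisoners' Dilemma within a two-parameter family of unitaries. Benjamin and Hayden [3] observed that it disappears when all of SU(2) is allowed. Du *et al.* [4] located the boundary for pure SU(2) equilibria at $\sin^2\gamma=1/3$, where $\gamma$ measures the entanglement. Mixed unitary equilibria at maximal entanglement were classified by Landsburg [5]; see also Bolonek-Lasoń and Kosiński [6]. Eisert and Wilkens [7] admitted arbitrary channels and gave examples of equilibria, with payoffs $9/4$ and $5/2$. All these results concern inertial players who share a pure state.

For an accelerated observer, the Unruh effect makes the shared state mixed and less entangled [8]. Khan and Khan [9] examined the Prisoners' Dilemma in this setting, and later added noise [10]. In Ref. [9] they compared particular moves from a two-parameter family. They concluded that at maximal entanglement cooperation becomes dominant and the miracle move of Ref. [2] loses to classical play. They also noted that their miracle-move payoffs have the wrong inertial limit, and left this unexplained. To our knowledge, the equilibria of the noninertial game with unrestricted moves have not been determined. Nor has the set of equilibrium payoffs with arbitrary channels, even for inertial players.

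In this paper we classify the pure unitary equilibria of the noninertial game (Theorem 1). At maximal entanglement we determine all equilibrium payoffs, both for arbitrary channels and for mixed unitary strategies (Theorem 2). We then solve the contest between a quantum and a classical player (Theorem 3), and trace the inconsistency of Ref. [9] to its defection operator.

## 2. The Prisoners' Dilemma

Alice and Bob independently choose to cooperate ($C$) or defect ($D$), and are paid according to Table 1. A pair of strategies is a Nash equilibrium if neither player gains by changing strategy alone. The only classical equilibrium is $(D,D)$, although both players prefer $(C,C)$.

**Table 1.** Classical payoffs (Alice, Bob).

| | Bob: $C$ | Bob: $D$ |
|---|---|---|
| Alice: $C$ | 3, 3 | 0, 5 |
| Alice: $D$ | 5, 0 | 1, 1 |

In the quantum game [2], an arbiter prepares $\hat J|00\rangle$, where $\hat J=\exp(-i\frac\gamma2\sigma_y\otimes\sigma_y)$ and $0\le\gamma\le\pi/2$. Each player acts on one qubit. The arbiter then applies $\hat J^\dagger$ and measures, reading $0$ as $C$ and $1$ as $D$. The classical moves are $\hat C=I$ and $\hat D=i\sigma_y$, whose tensor products commute with $\hat J$.

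## 3. Calculation

We use the model of Ref. [9]. Alice is inertial, and Bob has uniform acceleration $a$. His Dirac mode of frequency $\omega$ is expanded in Rindler modes as

$$|0\rangle\mapsto\cos r\,|0\rangle_I|0\rangle_{II}+\sin r\,|1\rangle_I|1\rangle_{II},\qquad |1\rangle\mapsto|1\rangle_I|0\rangle_{II},$$

and region $II$ is traced out. In natural units $\tan r=e^{-\pi\omega/a}$, so $0\le r\le\pi/4$. This is the single-mode approximation [8], whose range of validity is discussed in Ref. [11].

Put

$$c=\cos\gamma,\quad s=\sin\gamma,\quad q=\cos r,\quad \kappa=sq,\quad h=(1+c)q^2-1,\quad t=h+1-c .$$

Since $q^2\ge\frac12$, we have $t\ge(1-c)/2$. We order Alice's Pauli matrices as $\sigma=(\sigma_x,\sigma_y,\sigma_z)$ and Bob's as $\tau=(\sigma_y,\sigma_x,\sigma_z)$. We write $e_1,e_2,e$ for the standard basis of $\mathbb R^3$. The shared state is then

$$\rho=\frac14\Big(I+c\,\sigma_3\otimes I+h\,I\otimes\tau_3+\sum_i\Lambda_{ii}\,\sigma_i\otimes\tau_i\Big),\qquad \Lambda=\mathrm{diag}(\kappa,\kappa,t). \tag{1}$$

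The most general strategy is a channel, that is, a completely positive trace-preserving map. In these coordinates Alice's channel $(A,\mathbf a)$ acts on Bloch vectors by $x\mapsto Ax+\mathbf a$, and Bob's is written $(B,\mathbf b)$. Unitary moves are rotations with zero translation. After the moves, the Bloch vectors and the correlations $M_{ij}=\langle\sigma_i\otimes\tau_j\rangle$ are

$$p_A=cAe+\mathbf a,\qquad p_B=hBe+\mathbf b,\qquad M=A\Lambda B^T+c\,Ae\,\mathbf b^T+\mathbf a\,p_B^T. \tag{2}$$

Let $z_A,z_B$ equal $+1$ for $C$ and $-1$ for $D$. Alice's entry in Table 1 is $(9-3z_A+7z_B-z_Az_B)/4$, and Bob's is obtained by exchanging $z_A$ and $z_B$. The gate $\hat J$ commutes with $\sigma_3\otimes\tau_3$, and

$$\hat J(\sigma_3\otimes I)\hat J^\dagger=c\,\sigma_3\otimes I+s\,\sigma_1\otimes\tau_1,\qquad \hat J(I\otimes\tau_3)\hat J^\dagger=c\,I\otimes\tau_3+s\,\sigma_2\otimes\tau_2 .$$

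The expected payoffs are therefore

$$\begin{aligned}4P_A&=9+c\,e\cdot(7p_B-3p_A)+\mathrm{tr}(G_AM),& G_A&=\mathrm{diag}(-3s,7s,-1),\\ 4P_B&=9+c\,e\cdot(7p_A-3p_B)+\mathrm{tr}(G_BM),& G_B&=\mathrm{diag}(7s,-3s,-1).\end{aligned}\tag{3}$$

Define

$$H_A=MG_A-3c\,p_Ae^T,\qquad H_B=M^TG_B-3c\,p_Be^T. \tag{4}$$

If the move of player $N$ is followed by a linear map $O$ of the Bloch vector, then $4P_N$ changes by $\mathrm{tr}[(O-I)H_N]$. Call a real $3\times3$ matrix *stable* if it is symmetric and any two of its eigenvalues have a nonnegative sum. The first lemma is standard.

**Lemma 1.** *We have $\mathrm{tr}(OH)\le\mathrm{tr}H$ for all $O\in SO(3)$ if and only if $H$ is stable. If the inequality also holds for all reflections $I-2nn^T$, then $H$ is positive semidefinite.*

*Proof.* Stationarity at $O=I$ is equivalent to symmetry of $H$. For symmetric $H$, a rotation through $\psi$ about a unit vector $n$ changes the trace by $-(1-\cos\psi)(\mathrm{tr}H-n^THn)$. The reflection changes it by $-2n^THn$. ∎

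Thus $H_A$ and $H_B$ are stable at any equilibrium in unitary, mixed unitary or channel strategies. For unitary strategies, stability is also sufficient. Let $M'$ be the upper left $2\times2$ block of $M$.

**Lemma 2.** *Let $s>0$ and let $H_A,H_B$ be stable. Then*

$$7M_{12}=-3M_{21},\qquad 7M_{22}\ge3M_{11}\ge0,\qquad 7M_{11}\ge3M_{22}\ge0. \tag{5}$$

*If $M'\ne0$, then $\det M'>0$, $\det H_A<0$ and $\det H_B<0$.*

*Proof.* The equality follows from the symmetry of $H_A$. The upper left blocks of $H_A$ and $H_B$ have nonnegative traces. This gives $7M_{22}\ge3M_{11}$ and $7M_{11}\ge3M_{22}$, so $M_{11}$ and $M_{22}$ are both positive or both zero.

If $M'\ne0$, it follows that $\det M'=M_{11}M_{22}+\frac73M_{12}^2>0$. The upper left block of each $H_N$ then has determinant $-21s^2\det M'<0$. So $H_N$ has a negative eigenvalue, and stability makes the other two positive. ∎

The last lemma is a form of the known fact that qubit channels with negative determinant break entanglement [12]. We include a direct proof.

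**Lemma 3.** *If $(A,\mathbf a)$ is a channel with $\det A\le0$, then $(SA,S\mathbf a)$ is a channel for every reflection $S$.*

*Proof.* The Choi matrix is proportional to $I+K$, where $K=\mathbf a\cdot\sigma\otimes I+\sum A_{ij}\sigma_i\otimes\sigma_j^T$. The Pauli trace identities give $\mathrm{tr}K=0$ and $\mathrm{tr}K^3=24\det A$. Hence $\chi(x)=\det(xI-K)$ satisfies $\chi(x)=\chi(-x)-16x\det A$.

For $x>1$ we have $\chi(-x)>0$, because $I+K\ge0$, and so $\chi(x)>0$. Thus $I-K\ge0$, which means that $(-A,-\mathbf a)$ is a channel. Compose it with the rotation $-S$. ∎

## 4. Results and discussion

We begin with the moves $\hat C$ and $\hat D$. For the unentangled state, let $\epsilon_N=\pm1$ according as player $N$ cooperates or defects. Equation (3) gives

$$4P_A=9-3\epsilon_A+(7-\epsilon_A)\epsilon_B\cos2r,\qquad 4P_B=9+7\epsilon_A-(3+\epsilon_A)\epsilon_B\cos2r .$$

For the maximally entangled state the payoff matrix is symmetric, with

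$$4P_A^{CC}=9+4q-q^2,\quad 4P_A^{DC}=9+10q+q^2,\quad 4P_A^{CD}=9-10q+q^2,\quad 4P_A^{DD}=9-4q-q^2 .$$

In both cases defection is dominant at every acceleration (only weakly for Bob when $\gamma=0$ and $r=\pi/4$). We return to the disagreement with Ref. [9] at the end of this section.

### Arbitrary unitary moves

Let $\alpha=3c^2$ and $\beta=3ch$, so that $\alpha-\beta=3c(1+c)\sin^2r$. Put

$$\Gamma=\beta-t-3s\kappa=(3c-1)(1+c)q^2-3s^2q-2c. \tag{6}$$

To describe the equilibria we also need $\Pi=(\kappa-7st)(\kappa+3st)$ and the functions

$$\lambda(Y)=\sqrt{[\alpha+(7s\kappa-t)Y]^2+(\kappa-7st)^2(1-Y^2)},\qquad X(Y)=\frac{\alpha+(7s\kappa-t)Y}{\lambda(Y)},$$

$$\Psi(Y)=(3s\kappa+t)X(Y)+\frac{\Pi\,Y}{\lambda(Y)},\qquad L(Y)=7(\alpha Y-t)+9s\kappa-3\lambda(Y).$$

A common rotation $W$ about $e$ leaves the state (1) unchanged, so we identify the profiles $(A,B)$ and $(AW,BW)$.

**Theorem 1.** *Let $0<\gamma\le\pi/2$ and $0<r\le\pi/4$, and let both players choose from SU(2). A pure Nash equilibrium exists if and only if $\Gamma\ge0$. In that case the pure equilibria are exactly the following.*

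*(i) The profile $(i\sigma_y,i\sigma_x)$, with*

$$4P_A=9+3c^2-7ch+4s\kappa-t,\qquad P_B=P_A-\tfrac52c(1+c)\sin^2r .$$

*(ii) If $7t\le q$, two tilted profiles for each $Y\in(0,1)$ with $\Psi(Y)=\beta$ and $L(Y)\ge0$. In these, Alice and Bob follow the moves (i) by rotations about $e_1$ through $\theta$ and $-\phi$ respectively, where*

$$\phi=\pm\arccos Y,\qquad \cos\theta=X(Y),\qquad \sin\theta=(\kappa-7st)\sin\phi/\lambda(Y).$$

*Proof.* Put $u=Ae$, $v=Be$, $R=AB^T$, $X=-u_3$ and $Y=-v_3$. The pair $(R,v)$ determines the profile, and

$$u=Rv,\qquad M=\kappa R+(t-\kappa)uv^T,\qquad H_A=(M+\alpha ue^T)G_A,\qquad H_B=(M^T+\beta ve^T)G_B .$$

Using $Mv=tu$, $M^Tu=tv$ and $\det M=\kappa^2t>0$, we find

$$\det H_A=21s^2\kappa^2(t-\alpha Y),\qquad \det H_B=21s^2\kappa^2(t-\beta X). \tag{7}$$

Since $M$ is invertible, $M'\neq0$. By Lemma 2, every equilibrium satisfies

$$\alpha Y>t,\qquad \beta X>t. \tag{8}$$

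In particular $c>0$, $Y>0$, $\beta\ne0$ and $\alpha>\beta$.

*Step 1: equilibria with $u$ and $v$ both parallel to $e$.* Here $Y=1$ and $M$ is block diagonal. Both $\det M$ and $\det M'$ are positive, so $M_{33}=tX>0$ and $X=1$. Then $M'/\kappa$ is a plane rotation, and (5) forces it to be the identity. This is profile (i), for which

$$H_A=\mathrm{diag}(-3s\kappa,\,7s\kappa,\,\alpha-t),\qquad H_B=\mathrm{diag}(7s\kappa,\,-3s\kappa,\,\beta-t).$$

As $\alpha>\beta$, both matrices are stable exactly when $\Gamma\ge0$. The payoffs follow from (3).

*Step 2: every other equilibrium lies in a coordinate plane.* Let $u',v'$ consist of the first two components of $u,v$. Let $\xi=(M_{13},M_{23})$ and $\eta=(M_{31},M_{32})$. Let $g_A,g_B$ be the upper left blocks of $G_A,G_B$, so that $g_Ag_B=-21s^2I$. The symmetry of $H_A$ and $H_B$ gives

$$\xi+\alpha u'=-g_A\eta,\qquad \eta+\beta v'=-g_B\xi, \tag{9}$$

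and hence

$$(1+21s^2)\xi=\beta g_Av'-\alpha u',\qquad(1+21s^2)\eta=\alpha g_Bu'-\beta v'. \tag{10}$$

Write $x\wedge y=x_1y_2-x_2y_1$. Since $\xi\wedge g_A\eta=-\eta\wedge g_B\xi$, Eq. (9) implies $\alpha\,\xi\wedge u'+\beta\,\eta\wedge v'=0$. On the other hand,

$$\xi\wedge u'=\kappa\det(e,Re,u),\qquad \eta\wedge v'=\kappa\det(e,R^Te,v)=-\kappa\det(e,Re,u).$$

Because $\alpha\neq\beta$, this determinant vanishes.

Choose a unit vector $\nu$ orthogonal to $e$, $Re$ and $u$, and put $\tilde\nu=R^T\nu$. Then $\tilde\nu$ is orthogonal to $e$ and $v$, and we have $M\tilde\nu=\kappa\nu$ and $M^T\nu=\kappa\tilde\nu$. Regarding $\nu,\tilde\nu$ as plane vectors, we get $\xi\cdot\nu=\eta\cdot\tilde\nu=0$. Equation (10) then gives $v'\cdot g_A\nu=u'\cdot g_B\tilde\nu=0$.

At least one of $u',v'$ is nonzero, and $g_Ag_B$ is a scalar. So $g_A\nu=\zeta\tilde\nu$ for some $\zeta\neq0$. Applying the symmetry relation $M'g_A=g_AM'^T$ to $\nu$ gives $g_A\tilde\nu=\zeta\nu$. Thus $\nu$ is an eigenvector of $g_A^2=s^2\mathrm{diag}(9,49)$, and we may take $\nu\in\{e_1,e_2\}$. Then $\tilde\nu=\pm\nu$, and (5) selects the plus sign. So $R$ is a rotation about $\nu$, and $u,v\perp\nu$.

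*Step 3: the equations in the plane.* Let $n$ be the other vector of $\{e_1,e_2\}$, and put $w=n^TG_An$ and $z=n^TG_Bn$. Thus $(w,z)$ is $(-3s,7s)$ or $(7s,-3s)$. Write

$$u=\sin\theta\,n-\cos\theta\,e,\qquad v=-\sin\phi\,n-\cos\phi\,e,$$

so that $X=\cos\theta$ and $Y=\cos\phi$. Then

$$n^TMn=\kappa XY-t\sin\theta\sin\phi,\qquad M_{33}=tXY-\kappa\sin\theta\sin\phi. \tag{11}$$

The matrices $H_A$ and $H_B$ have eigenvalues $z\kappa$ and $w\kappa$ along $\nu$. Each also has a $2\times2$ block on the plane of $n$ and $e$, and the traces of these blocks are

$$\lambda_A=X[\alpha+(w\kappa-t)Y]+(\kappa-wt)\sin\theta\sin\phi,\qquad \lambda_B=Y[\beta+(z\kappa-t)X]+(\kappa-zt)\sin\theta\sin\phi .$$

Stability requires $\lambda_A,\lambda_B\ge0$. The blocks are symmetric exactly when $\partial_\theta\lambda_A=\partial_\phi\lambda_B=0$, that is, when

$$\begin{aligned}\lambda_AX&=\alpha+(w\kappa-t)Y,&\lambda_A\sin\theta&=(\kappa-wt)\sin\phi,\\ \lambda_BY&=\beta+(z\kappa-t)X,&\lambda_B\sin\phi&=(\kappa-zt)\sin\theta.\end{aligned}\tag{12}$$

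The two sines do not both vanish, so $\lambda_A\lambda_B=\Pi$. Hence $\Pi\ge0$, which means $7t\le q$.

It follows that $t\le\frac17$ and $c\ge1-2t\ge\frac57$. Also $q^2=\frac{t+c}{1+c}\le\frac{1+t}2\le\frac47$, so $q<\frac45$. Therefore $\lambda_AX\ge3c^2-3s^2q-t>0$. So $X>0$, and (8) gives $\beta>t$.

The inequality $\beta>t$ implies $h>0$ and $2h\ge(3c-1)h>1-c$. Hence $t>\frac32(1-c)$, and $s^2\le2(1-c)<\frac43t$. Thus the conditions $7t\le q$ and $\beta>t$ imply

$$t\le\tfrac17,\qquad s\kappa\le s^2<\tfrac15,\qquad \alpha>\tfrac{12}5. \tag{13}$$

Suppose that $(w,z)=(-3s,7s)$. By (12) and (13), $\lambda_AX>1$ and $\lambda_BY>7s\kappa X$. Then $\Pi>7s\kappa\ge7\kappa^2$, whereas $\Pi\le\kappa^2$ by its definition. So $(w,z)=(7s,-3s)$ and $\nu=e_1$.

Now $\lambda_A\geq\alpha-t>2$. Hence $\sin\phi\ne0$, since otherwise both sines would vanish. The system (12) is then equivalent to the formulas for $\theta$ in (ii), together with

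$$\lambda_A=\lambda(Y),\qquad\lambda_B=\Pi/\lambda(Y),\qquad\Psi(Y)=\beta .$$

*Step 4: stability of these solutions.* Assume $7t\le q$ and $\beta>t$, and take any such solution with $0<Y<1$.

The matrix $H_A$ has the eigenvalue $-3s\kappa$. By (7), its block has determinant $7s\kappa(\alpha Y-t)$. Stability means that both eigenvalues of the block are at least $3s\kappa$. The trace of the block exceeds $6s\kappa$, so this is equivalent to

$$7s\kappa(\alpha Y-t)-3s\kappa\lambda_A+9s^2\kappa^2\ge0,$$

that is, to $L(Y)\ge0$.

The matrix $H_B$ has the eigenvalue $7s\kappa$, and a block with trace $\lambda_B\ge0$ and determinant $3s\kappa(t-\beta X)$. In the same way, it is stable exactly when $3(t-\beta X)+7\lambda_B+49s\kappa\ge0$. Since $\lambda_B\ge\lambda_BY\ge\beta-t-3s\kappa$, the left side is at least $4(\beta-t)+28s\kappa>0$. So $H_B$ is always stable.

*Step 5: tilted equilibria require $\Gamma\ge0$.* Reversing both angles if necessary, take $\sin\phi>0$, so that $\sin\theta\ge0$. By (12),

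$$\Gamma=\lambda_BY-(3s\kappa+t)(1-X),\qquad \lambda_B\ge\kappa\frac{\sin\theta}{\sin\phi},\qquad \sin\theta\le\frac\kappa2 .$$

Also $1-X\le\sin^2\theta$. By (11) and (5), $\kappa Y-t\sin\theta\sin\phi\ge M_{22}\ge\frac37M_{11}=\frac37\kappa$. Therefore

$$\Gamma\ge\frac{\sin\theta}{\sin\phi}\big[\kappa Y-(3s\kappa+t)\sin\theta\sin\phi\big]\ge\frac{\sin\theta}{\sin\phi}\,\kappa\Big(\frac37-\frac3{10}\Big)\ge0 .$$

Conversely, $\Gamma\ge0$ implies $\beta>t$, so Step 4 applies to every profile in (ii). ∎

At $q=1$ we have $\Gamma=2-6s^2$, which reproduces the inertial boundary of Du *et al.* [4]. At $q^2=\frac12$ we have $\Gamma=-\frac12(3c+1)(1-c)-3s^2/\sqrt2<0$. Consequently, for $0<\sin^2\gamma<\frac13$, pure equilibria exist exactly when

$$\cos r\ \ge\ \frac{3s^2+\sqrt{9s^4+8c(3c-1)(1+c)}}{2(3c-1)(1+c)} . \tag{14}$$

For $\sin^2\gamma\ge\frac13$ and $r>0$ there are none. However weak the entanglement, a finite acceleration destroys every pure equilibrium.

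The tilted equilibria require $\cos^2r\le\frac47$, and they do occur. To see this, put $\cos2r=ks^2$ with $k>0$ fixed, and let $s\to0$. Then $t=O(s^2)$ and, uniformly for $0\le Y\le1$,

$$\beta-\Psi(Y)=\Big(2k-1-\frac3{\sqrt2}-\frac Y6\Big)s^2+O(s^4),\qquad L(Y)=21Y-9+O(s^2).$$

Also $\Gamma=(2k-1-3/\sqrt2)s^2+O(s^4)$. If $\frac1{14}<2k-1-\frac3{\sqrt2}<\frac16$, the intermediate value theorem gives a tilted equilibrium for all sufficiently small $s$. As $k$ varies, the limit of $\cos\phi$ covers the interval $(\frac37,1)$, so Bob's tilt need not be small.

### Arbitrary quantum operations

At maximal entanglement there is no pure unitary equilibrium. We now allow every local operation, including randomization, measurement and the use of ancillas.

**Theorem 2.** *Let $\gamma=\pi/2$ and $0\le r\le\pi/4$, and let both players choose arbitrary channels. At every Nash equilibrium $M=\mathrm{diag}(0,0,-m)$ for some $m$, and*

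$$P_A=P_B=\frac{9+m}4 .$$

*The values of $m$ that occur are exactly*

$$0,\qquad \tfrac12\cos^2r,\qquad \tfrac12,\qquad \cos^2r,\qquad \cos r,\qquad 1. \tag{15}$$

*If the strategies are the mixtures of unitaries, the same statement holds with the list $0,\ \cos^2r,\ \cos r$.*

*Proof.* Here $c=0$, $h=q^2-1$ and $\Lambda=\mathrm{diag}(q,q,q^2)$.

*Step 1: only $M_{33}$ can be nonzero.* The symmetry of $H_A=MG_A$ and $H_B=M^TG_B$ gives

$$M_{13}=3M_{31},\quad M_{31}=-7M_{13},\quad M_{23}=-7M_{32},\quad M_{32}=3M_{23}.$$

So these four entries vanish.

Suppose that $M'\ne0$. By Lemma 2, neither $H_A$ nor $H_B$ is positive semidefinite. Lemmas 1 and 3 then force $\det A>0$ and $\det B>0$. By (2) and (3), a strategy $(\tilde A,\tilde{\mathbf a})$ earns Alice

$$4P_A-9=\mathrm{tr}(F^T\tilde A)+f\cdot\tilde{\mathbf a},\qquad F=G_AB\Lambda,\quad f=G_Ap_B,$$

where $\det F>0$.

Choose a reflection $S$ with $\mathrm{tr}(SH_A)>\mathrm{tr}H_A$. The map $(SA,S\mathbf a)$ would raise Alice's payoff, but it need not be completely positive. We replace it by a channel that pays at least as much.

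Since $\det(F^TSA)<0$, the polar decomposition gives an orthogonal $O$ with $\det O=-1$ such that $F^TSAO$ is positive definite. Its trace is the sum of the singular values of $F^TSA$. Hence

$$\mathrm{tr}(F^TSAO)+f\cdot S\mathbf a\ \ge\ \mathrm{tr}(F^TSA)+f\cdot S\mathbf a=\mathrm{tr}(SH_A)>\mathrm{tr}H_A .$$

If $(A,\mathbf a)$ has Kraus operators $K_j$, the operators $\sigma_y\overline{K_j}\sigma_y$ define the channel $(A,-\mathbf a)$. Preceding this channel by the rotation $-O$ and following it by the rotation $-S$ gives $(SAO,S\mathbf a)$. So Alice has a profitable deviation, which is a contradiction. Thus $M'=0$, and the payoffs follow from (3).

*Step 2: reduction to a game with a common payoff.* Let $x_0+x\cdot\sigma$ be the image of $\sigma_3$ under the adjoint of Alice's channel. Let $y_0+y\cdot\tau$ be the image of $-\tau_3$ under the adjoint of Bob's. These observables have norm at most one, so

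$$|x_0|+|x|\le1,\qquad|y_0|+|y|\le1,\qquad m=-M_{33}=x_0(y_0+hy_3)+x\cdot\Lambda y. \tag{16}$$

Every observable $E$ of norm at most one is the image of $\sigma_z$ for some channel: measure the effects $(I\pm E)/2$ and prepare $|0\rangle$ or $|1\rangle$ accordingly. If either player uses such a channel, then $M'=0$ whatever the other does, and both receive $(9+m)/4$.

It follows that every equilibrium yields an equilibrium of the game (16), in which both players maximize $m$. Conversely, every equilibrium of (16), implemented by these channels, is an equilibrium of the original game. The equilibrium condition for (16) is

$$m=\max\{|y_0+hy_3|,\ |\Lambda y|\}=\max\{|x_0|,\ |\Lambda x+hx_0e|\}. \tag{17}$$

*Step 3: solution of (17).* Let $m>0$. Then both constraints in (16) are tight. Changing all signs if necessary, take $x_0\ge0$.

If $x=0$, then $x_0=1$ and $m=1$.

If $x_0=0$, optimality gives $\Lambda x=my$ and $\Lambda y=mx$. So $m$ is $q$ or $q^2$.

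Otherwise $x_0>0$ and $x\ne0$. Alice's optimality gives

$$y_0+hy_3=m,\qquad \Lambda y=m\,x/|x| .$$

In particular $y\neq0$, and Bob's optimality gives $\Lambda x+hx_0e=m\hat y$, where $\hat y=y/|y|$. If $y_0=0$, then $|y|=1$ and $q^2\le|\Lambda y|=m\le|h|\le q^2$, so $m=q^2$.

It remains to treat $y_0\ne0$. Bob's optimality then also gives $x_0=m$ and $y_0=1-|y|$. For $r=0$ we obtain $m=|y|=1-|y|=\frac12$. For $r>0$ we eliminate $x$ and find

$$\big(|x||y|\Lambda^2-m^2\big)\hat y=-hm^2e .$$

If $\hat y$ had a component orthogonal to $e$, we would have $|x||y|q^2=m^2$. The third component would then give $\hat y_3=-1$, a contradiction. So $\hat y=\pm e$, and

$$m=q^2|y|=1-|y|\pm h|y| .$$

The two signs give $m=q^2/2$ and $m=1/2$. Table 2 lists a solution of (16) and (17) for each value in (15).

**Table 2.** Equilibria that attain each payoff.

| $m$ | $x_0$ | $x$ | $y_0$ | $y$ |
|---|---|---|---|---|
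| $0$ | $0$ | $0$ | $0$ | $0$ |
| $q^2/2$ | $q^2/2$ | $(1-q^2/2)e$ | $1/2$ | $e/2$ |
| $1/2$ | $1/2$ | $-e/2$ | $1-1/(2q^2)$ | $-e/(2q^2)$ |
| $q^2$ | $0$ | $e$ | $0$ | $e$ |
| $q$ | $0$ | $e_1$ | $0$ | $e_1$ |
| $1$ | $1$ | $0$ | $1$ | $0$ |

Finally, a qubit channel is a mixture of unitaries if and only if it is unital [13]. The deviations in Step 1 preserve unitality, and the channels in Step 2 are unital when $x_0=y_0=0$. The argument therefore applies with $x_0=y_0=0$ imposed, and it leaves exactly $m\in\{0,q^2,q\}$. ∎

Although only Bob suffers the Unruh noise, no equilibrium of the maximally entangled game favors either player. Nor does any equilibrium remove the dilemma. Mutual cooperation has probability $(1-m)/4\le\frac14$, and the payoff never exceeds $5/2$.

For mixed unitary strategies, acceleration splits the inertial value $5/2$ of Ref. [7] into $(9+\cos r)/4$ and $(9+\cos^2r)/4$. With channels the players can keep $5/2$ at any acceleration, by discarding their qubits and returning $|0\rangle$ and $|1\rangle$. At $r=0$ the theorem shows that the complete list of equilibrium payoffs is $9/4$, $19/8$ and $5/2$.

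Step 1 used only two properties of the shared state: Alice's qubit is maximally mixed, and $\det\Lambda>0$. Equality of the equilibrium payoffs therefore persists if Bob's qubit passes, before his move, through any further channel whose linear part has positive determinant.

### The miracle move

We now confine one player to the classical moves $\exp(i\vartheta\sigma_y/2)$, $0\le\vartheta\le\pi$, and their mixtures.

**Theorem 3.** *Let $\gamma=\pi/2$. The largest payoff that the other player can guarantee with an arbitrary channel is $(9+3\cos r)/4$, whichever of the two is accelerated. The move $\hat M=i(\sigma_z-\sigma_y)/\sqrt2$ attains it and holds the classical player to at most $(9-7\cos r)/4$.*

Up to a sign convention, $\hat M$ is the miracle move of Ref. [2].

*Proof.* Let Alice play $\hat M$ against a classical move of Bob. Then

$$A=-\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad B=\begin{pmatrix}1&0&0\\0&\cos\vartheta&-\sin\vartheta\\0&\sin\vartheta&\cos\vartheta\end{pmatrix}.$$

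The diagonal of $A\Lambda B^T$ is $(-q,\ q^2\sin\vartheta,\ -q\sin\vartheta)$, so

$$4P_A=9+3q+(7q^2+q)\sin\vartheta,\qquad 4P_B=9-7q-(3q^2-q)\sin\vartheta. \tag{18}$$

Since $\sin\vartheta\ge0$ and $3q^2>q$, this proves both guarantees.

If Bob mixes $\hat C$ and $\hat D$ equally, then $B=\mathrm{diag}(1,0,0)$ and $p_B=0$. Every channel of Alice then gives $4P_A=9-3qA_{11}\le9+3q$.

For unitary moves, (3) at $c=0$ is invariant under exchanging the players together with the indices $1$ and $2$. So $\hat M$ gives Bob the same guarantees. Against Alice's equal mixture of $\hat C$ and $\hat D$, every channel of Bob gives $4P_B=9-3qB_{22}\le9+3q$. ∎

Even at infinite acceleration, the quantum player receives more than $2.78$ and the classical player less than $1.02$.

Equation (18) is the miracle-move formula of Ref. [9] with the players exchanged, for the following reason. That paper builds $\hat J$ from $\sigma_y\otimes\sigma_y$, as we do. However, its classical moves are $\exp(i\vartheta\sigma_x/2)$, which do not commute with $\hat J$, and its miracle move is $i(\sigma_z+\sigma_x)/\sqrt2$.

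Conjugation by $e^{i\pi\sigma_z/4}\otimes e^{-i\pi\sigma_z/4}$ leaves the state (1) fixed. It sends Alice's $\sigma_x$ to $-\sigma_y$ and Bob's $\sigma_x$ to $\sigma_y$, so it turns those moves into the ones used in (18). It also interchanges $\sigma_x\otimes\sigma_y$ and $\sigma_y\otimes\sigma_x$, which at $\gamma=\pi/2$ interchanges $P_A$ and $P_B$.

This exchange occurs for every $r$, including $r=0$. It accounts for the inverted inertial limit, the apparent failure of the miracle move and the apparent dominance of cooperation. None of the three is caused by acceleration.

## 5. Conclusion

We have determined all pure SU(2) equilibria of the entangled Prisoners' Dilemma with one accelerated player. They exist exactly up to the critical acceleration (14), and at large acceleration and weak entanglement they include a tilted family. At maximal entanglement every equilibrium in arbitrary quantum operations pays the players equally, and the possible payoffs are given by the finite list (15). A quantum player keeps a strict advantage over a classical one at every acceleration. We have not classified the mixed or channel equilibria at partial entanglement, or treated two accelerated players.
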